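# Galton–Watson trees conditioned on an additive functional with bounded toll

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortchemski proved an invariance principle for critical Galton–Watson trees conditioned on the number of vertices with outdegree in a given set. We replace this count by $F(T)=\sum_v f(T_v)$, where $T_v$ is the subtree of descendants of $v$ and $f$ is any bounded function with positive mean. We assume only that the offspring law is critical, aperiodic and attracted to a stable law of index in $(1,2]$. We prove local asymptotics and the invariance principle when $F$ is conditioned to lie in a window whose length tends to infinity arbitrarily slowly. In this generality no fixed length suffices. We obtain the exact conditioning $F=n$ for a class that contains all integer-valued local and finite-state tolls.

## 1. Introduction

### Setting

Let $\mu$ be a law on $\{0,1,\dots\}$ with mean $1$, with $\mu(1)<1$, and whose support has gcd $1$. Assume that $\mu$ is attracted to a stable law of index $\theta\in(1,2]$. Let $(B_y)_{y>0}$ be positive, nondecreasing and regularly varying of index $1/\theta$, chosen so that a centred sum of $n$ independent $\mu$-variables, divided by $B_n$, converges to the law with Laplace transform $e^{\lambda^\theta}$. Put
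$$h_y=y/B_y,\qquad \beta=1-1/\theta,\qquad \kappa=\frac1{\theta\,\Gamma(\beta)}.$$

Let $T$ be a $\mu$-Galton–Watson tree and $\pi(t)=\mathbb P(T=t)$. A *tree* always means a finite plane tree with $\pi(t)>0$. We write $|t|$ for its size, $\mathrm{ht}(t)$ for its height, and $\bullet$ for the one-vertex tree.

Let $W,H,C$ be the Łukasiewicz path, the linearly interpolated height function and the contour function, defined as in [Ko]. Set
$$\Phi_N(t)=\Big(\frac{W_{\lfloor |t|s\rfloor}(t)}{B_N},\ \frac{H_{|t|s}(t)}{h_N},\ \frac{C_{2|t|s}(t)}{h_N}\Big)_{0\le s\le1},\qquad \Phi=(X^{\rm exc},H^{\rm exc},H^{\rm exc}).$$
Here $X^{\rm exc}$ is the normalized stable excursion and $H^{\rm exc}$ is its height process, which codes the stable tree. We use the Skorokhod topology for the first coordinate and the uniform topology for the other two.

A *toll* is a real function $f$ on trees. Throughout,
$$|f|\le M,\qquad m=\mathbb E f(T)>0,\qquad F(t)=\sum_{v\in t}f(t_v),\qquad p(x)=\frac{\kappa}{x\,B_{x/m}}.$$

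### Previous results

- Duquesne [Du], extending work of Aldous, proved the invariance principle for conditioning on the size, that is, for $f\equiv1$.
- Kortchemski [Ko] treated $f(t)=\mathbf 1\{\text{the root outdegree lies in }A\}$. In the infinite variance case he required $A$ to be finite or cofinite. Rizzolo [Ri] independently obtained the metric scaling limit in the finite variance case.
- Thévenin [Th, Section 6] removed the restriction on $A$.
- Addario-Berry, Beltran, Stufler and Thévenin [ABST] proved convergence to the Brownian tree for multitype trees conditioned on a linear combination of type counts. They assume finitely many types and exponential moments. Under that moment assumption, some finite-state tolls can be recoded in their setting.
- For conditioning on the number of protected vertices, Abraham, Bouaziz and Delmas [ABD] obtained the local limit.

General additive functionals have been studied extensively under conditioning on the size; see [Al, Ja]. I know of no earlier scaling limit under conditioning on a general additive functional.

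### New results

**Theorem 1 (every bounded toll).**

1. For all $x\ge1$, $\ \mathbb P(F(T)\in[x,x+1])\le Cp(x)$.

Let $x\to\infty$ and $L\to\infty$ with $L=o(x)$, and put $I=[x,x+L)$. Then:

2. $\mathbb P(F(T)\in I)\sim L\,p(x)$.
3. Conditionally on $F(T)\in I$, we have $m|T|/x\to1$ in probability and $\Phi_{x/m}(T)\to\Phi$ in law.

No locality or continuity is assumed of $f$. For instance, $F$ may count the vertices whose subtree belongs to any nonempty family of trees. Since $m|T|/x\to1$, one may also normalize by $|T|$, as in [Ko].

To state the exact version, call a *context* $\mathbf c$ a tree with a distinguished leaf, the *hole*. Its *depth* is the height of the hole, and $\mathbf c[t]$ is obtained by substituting $t$ for the hole. Write $t\approx t'$ if $f(\mathbf c[t])=f(\mathbf c[t'])$ for every context of depth at least $1$. This is a Myhill–Nerode type equivalence.

Say that $f$ has *finite memory* if, for some context $\mathbf c$, the trees $\mathbf c[t]$ lie in finitely many equivalence classes. For integer-valued $f$, put
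$$d=\gcd\{F(t)-F(t'):\ t\approx t'\}.$$

**Theorem 2 (exact conditioning).** Let $f$ be integer-valued. Suppose that $f$ has finite memory, or that $d=1$. Then $d\ge1$, and there is a probability vector $w$ on $\mathbb Z/d\mathbb Z$, given by (19), with the following properties.

1. If $n\to\infty$ in a residue class with $w(n)>0$, then
$$\mathbb P(F(T)=n)\sim d\,w(n)\,p(n).$$
Conditionally on $F(T)=n$, we have $m|T|/n\to1$ in probability and $\Phi_{n/m}(T)\to\Phi$ in law.
2. If $w(n)=0$, then $\mathbb P(F(T)=n)\le Ce^{-cn}$.

**Proposition 3 (sharpness).** For every $\mu$ there is a $\{0,1\}$-valued toll with $m>0$ for which the convergence in Theorem 1(3) fails for every fixed odd integer $L$.

### Examples

Let $g$ be the generating function of $\mu$.

**Outdegrees in a set $A$ with $\mu(A)>0$.** All trees are equivalent, and $w$ is a point mass. The identity
$$F(t)-F(\bullet)=\sum_{v}\big(\mathbf 1_A(k_v)+(k_v-1)\mathbf 1_A(0)\big),$$
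where $k_v$ is the outdegree of $v$, together with the trees of height one, gives
$$d=\gcd\{\mathbf 1_A(k)+(k-1)\mathbf 1_A(0):\mu(k)>0\}.$$
We recover the main theorem of [Ko] and its extension in [Th]. This also corrects the arithmetic factor in [Ko, Theorem 8.1(I)]: for support $\{0,3,5,7\}$ and $A=\{0,3\}$, the factor is $1$, not $2$.

**Local tolls.** Suppose $f(t)$ depends only on $t$ truncated at height $r$. Any context of depth $r$ shows that $f$ has finite memory. This covers the number of fringe copies of a fixed tree, and the number of protected vertices (those that are neither leaves nor parents of leaves).

**Finite-state tolls.** Suppose each tree has a state in a finite set, determined by the list of states of the root's subtrees, and that $f$ is a function of the state. Trees with the same state are equivalent, so $f$ has finite memory. The independence number is an example: its toll satisfies $f(t)=\prod_i(1-f(t_i))$, the product being over the root's subtrees, and $m=g(1-m)$. Other examples are the matching number and the number of vertices with an even number of descendants.

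**Functions of the size.** If $f(t)$ depends only on $|t|$, then trees of equal size are equivalent. Take $f(t)=\mathbf 1\{|t|\text{ is prime}\}$ and $\mu(1)\mu(2)>0$. The two trees of size $3$ have $F=1$ and $F=2$, so $d=1$ and Theorem 2 applies.

### Method

Along an ancestral line, $F$ evolves as a random walk with tail index $\beta<1$, plus a bounded error at each step that may depend on the whole past. The main work is to show that such errors preserve local estimates (Proposition 6).

I use several classical devices: the spinal decomposition (see [Al]), Lindeberg's telescoping, band-limited test functions as in [St], the separation of short times in strong renewal theory (see [CD]), and pattern switching as in [Ke].

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. We use Potter's bounds, Karamata's theorems and the monotone density theorem [BGT] freely. We always write $N=x/m$, so that $Np(x)=\kappa h_N/x$.

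We use the following results on size conditioning, from [Du] and [Ko, Lemma 1.11 and Theorem 8.1 with $A=\mathbb N$]:
$$\mathbb P(|T|=j)\sim\frac{\kappa}{jB_j},\qquad \Phi_j(T)\to\Phi\ \text{ in law given }|T|=j. \tag{1}$$
Our $\kappa$ is the value $p_1(0)$ of the stable density in [Ko].

Put $\Psi(s)=g(1-s)-1+s$. In terms of Laplace transforms, the assumption on $\mu$ says that $\Psi$ is regularly varying at $0$ with index $\theta$, and that $\Psi(1/B_N)\sim1/N$. Hence $\Psi'$ is regularly varying with index $\theta-1$, and
$$\Psi'(1/B_N)\sim\theta/h_N. \tag{2}$$

Slack's theorem [Sl] states that $q_j=\mathbb P(\mathrm{ht}(T)\ge j)$ satisfies $\Psi(q_j)/q_j\sim1/((\theta-1)j)$. Combining this with the maximal inequality for the nonnegative martingale $W+1$, we get, for each $\eta>0$,
$$\mathbb P\big(\mathrm{ht}(T)>\eta h_N\ \text{ or }\ \max W(T)>\eta B_N\big)\le C_\eta/B_N. \tag{3}$$

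### Law of large numbers

Let $n_\tau(t)=\#\{v:t_v=\tau\}$. This is the additive functional with toll $\mathbf 1\{t=\tau\}$.

**Lemma 4.** For each $\delta>0$, $\ \mathbb P(|T|=j,\ |F(T)-mj|>\delta j)\le Ce^{-cj}$.

*Proof.* Realize the outdegrees of $T$, in depth-first order, as an initial segment of an i.i.d. sequence. On $\{|T|=j\}$, $n_\tau(T)$ is the number of occurrences of the degree word of $\tau$ among the first $j$ letters. That number has mean $j\pi(\tau)+O(1)$, and changing one letter changes it by at most $|\tau|$. The bounded differences inequality proves the lemma for $n_\tau$.

Both $(n_\tau(t)/|t|)_\tau$ and $\pi$ are probability vectors. So for any finite set $\mathcal K$ of trees,
$$\Big|\frac{F(t)}{|t|}-m\Big|\le2M\pi(\mathcal K^c)+2M\sum_{\tau\in\mathcal K}\Big|\frac{n_\tau(t)}{|t|}-\pi(\tau)\Big|.$$
Choose $\mathcal K$ so that the first term is less than $\delta/2$. ∎

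Since $|F(T)|\ge x$ forces $|T|\ge x/M$, we may sum Lemma 4 over $j$. For fixed $\tau$ and $\delta>0$, and $I=[x,x+L)$ with $L=o(x)$, this gives
$$\mathbb E\Big[|T|;\ F(T)\in I,\ \Big|\frac{|T|}N-1\Big|+\Big|\frac{n_\tau(T)}N-\pi(\tau)\Big|>\delta\Big]=O(e^{-cx}). \tag{4}$$
In the same way, using (1), the law $\rho$ of $F(T)$ satisfies
$$\rho(x,\infty)\sim\theta\kappa/B_N,\qquad \rho(-\infty,-x)=O(e^{-cx}). \tag{5}$$

### The spine

For a context $\mathbf c$, let $|\mathbf c|$ be the number of vertices other than the hole, and let $\pi(\mathbf c)$ be the product of $\mu(k_v)$ over these vertices. Then $\pi(\mathbf c[t])=\pi(\mathbf c)\pi(t)$.

A *block* is a context of depth $1$. The weights of all blocks sum to $\sum_k k\mu(k)=1$. Let $\mathbf b_1,\mathbf b_2,\dots$ be i.i.d. blocks with this law, independent of $T$, and put
$$\mathbf c_k[t]=\mathbf b_k[\cdots\mathbf b_1[t]\cdots].$$
Then $\mathbf c_k$ has law $\pi$ on contexts of depth $k$. A tree with a marked vertex is the same thing as a pair (context, tree). Hence, for every $\Theta\ge0$,
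$$\mathbb E\sum_{v\in T,\ |v|=k}\Theta(T,T_v)=\mathbb E\,\Theta(\mathbf c_k[T],T). \tag{6}$$

A random block has $K$ side subtrees, where $\mathbb Es^K=g'(s)$. Given $K$, they are independent copies of $T$. Note that
$$\mathbb E[1\wedge Ks]\le C\,\mathbb E[1-(1-s)^K]=C\Psi'(s)\qquad(0\le s\le1). \tag{7}$$
Let $\xi_k$ be the sum of $F$ over the side subtrees of $\mathbf b_k$, and let $\nu$ be its law. For every $t$,
$$\big|F(\mathbf c_k[t])-F(\mathbf c_{k-1}[t])-\xi_k\big|=|f(\mathbf c_k[t])|\le M. \tag{8}$$

We also have
$$\nu(x,\infty)\sim\frac{\theta}{\Gamma(1-\beta)\,h_N},\qquad \nu(-\infty,-x)=o(1/h_N). \tag{9}$$
To see this, let $\xi_\pm$ be the sums of $F^\pm$ over the side subtrees. Then
$$1-\mathbb Ee^{-\xi_\pm/x}=\Psi'\big(1-\mathbb Ee^{-F(T)^\pm/x}\big).$$
By (5), the argument of $\Psi'$ is asymptotic to $1/B_N$ for the plus sign, and is $O(1/x)=o(1/B_N)$ for the minus sign. By (2) and the Tauberian theorem, $\xi_+$ has the right tail stated in (9), while $\mathbb P(\xi_->\varepsilon x)=o(1/h_N)$ for every $\varepsilon>0$. This proves (9).

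### Effect of grafting on the coding paths

Let $\operatorname{dist}$ be the maximum, over the three coordinates, of the Skorokhod distance $\inf_\lambda\|\lambda-\mathrm{id}\|_\infty\vee\|u-v\circ\lambda\|_\infty$. On continuous functions this distance induces the uniform topology.

**Lemma 5.** For every context $\mathbf c$ and tree $t$,
$$\operatorname{dist}\big(\Phi_N(\mathbf c[t]),\Phi_N(t)\big)\le\frac{|\mathbf c|}{|\mathbf c[t]|}+\frac{\max W(\mathbf c[\bullet])}{B_N}+\frac{\mathrm{ht}(\mathbf c[\bullet])}{h_N},$$
$$\operatorname{dist}\big(\Phi_N(\mathbf c[t]),\Phi_N(\mathbf c[\bullet])\big)\le|t|\Big(\frac1{|\mathbf c[t]|}+\frac1{B_N}+\frac1{h_N}\Big).$$

*Proof.* Each coding path of $\mathbf c[t]$ is obtained from that of $\mathbf c[\bullet]$ by inserting, at the hole, a vertical translate of the path of $t$.

For the first bound, collapse the two time intervals outside the inserted piece. For the second, collapse the inserted piece. For $H$ and $C$ this is allowed, because they are continuous and a collapsing time change is a uniform limit of homeomorphisms.

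For the step function $W$, in the first case merge the outer intervals with the first and last steps of the inserted piece, on which $W(t)=0$. In the second case map the inserted piece onto the single step of the hole.

In each bound the first term controls the time distortion, and the other two control the vertical errors. ∎

## 3. Random walks with bounded adapted errors

In this section $\nu$ is any discrete law on $\mathbb R$ such that $\bar\nu(y)=\nu(y,\infty)$ is regularly varying of index $-\gamma$, with $0<\gamma<1$, and $\nu(-\infty,-y)=o(\bar\nu(y))$. Define
$$\nu^*(y)=\sup_{z\ge y}\nu[z,z+1],\qquad R_\nu(y)=y\,\nu^*(y)/\bar\nu(y).$$

Choose $1=a_0\le a_1\le\cdots$ with $k\bar\nu(a_k)\to1/\Gamma(1-\gamma)$. This sequence is regularly varying of index $1/\gamma>1$. By dominated convergence,
$$e(L):=\sum_{k\ge0}\frac1{L\vee a_k}\longrightarrow0\qquad(L\to\infty).$$

Let $b_1,b_2,\dots$ be i.i.d. discrete variables independent of a $\sigma$-field $\mathcal F_0$, and let $\xi_k=\xi(b_k)$ have law $\nu$. Put $S_k=\xi_1+\dots+\xi_k$. Then $S_k/a_k$ converges to the positive stable law with Laplace transform $e^{-\lambda^\gamma}$. Its density $\sigma$ is bounded and uniformly continuous on $\mathbb R$.

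An *$M$-perturbed walk* is a process $(Y_k)$, adapted to $\mathcal F_k=\mathcal F_0\vee\sigma(b_1,\dots,b_k)$, such that $|Y_k-Y_{k-1}-\xi_k|\le M$.

**Freezing.** Condition on the values of $q<k$ of the variables $b_1,\dots,b_k$. Then $Y_k$ minus the sum of the frozen $\xi_i$ is the endpoint of a $(q+1)M$-perturbed walk with $k-q$ steps, started from $Y_0$. Indeed, merge the error of each frozen step into the next free step, or into the last free step if there is no next one.

**Proposition 6.** The following hold with constants depending only on $\nu$ and $M$.

**(a)** For $E\in\mathcal F_0$ and all $k$,
$$\sup_z\mathbb P(E,\ Y_k\in[z,z+1])\le C\sup_z\mathbb P(E,\ Y_0\in[z,z+1]).$$

Suppose moreover that $Y_0=0$.

**(b)** $\sup_z\mathbb P(Y_k\in[z,z+1])\le C/a_k$.

**(c)** If $L\to\infty$ and $L/a_k\to0$, then, uniformly in $z$ and in the perturbed walk,
$$\mathbb P(Y_k\in[z,z+L))=\frac L{a_k}\big(\sigma(z/a_k)+o(1)\big).$$

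**(d)** There is $\delta\in(0,1)$ such that, for $k\ge1$ and $z\ge y\ge1$,
$$\mathbb P(Y_k\in[z,z+1])\le C\,\frac{1\wedge k\bar\nu(y)}{y}\,\big(1+R_\nu(\delta y)\big).$$

*Proof.*

**Step 1: the characteristic function.** Let $\psi(u)=\mathbb Ee^{iu\xi_1}$. There is $u_0>0$ such that
$$|\psi(u)|\ge\tfrac12,\qquad |\psi(u)|^k\le C\exp(-c|a_ku|^{\gamma/2})\qquad(|u|\le u_0). \tag{10}$$
Indeed, for small $u\ne0$, let $i$ be the least index with $a_i|u|\ge1$. Then $a_i|u|\le2$. Locally uniform convergence of the characteristic function of $S_i/a_i$ gives $|\psi(u)|\le e^{-c/i}$. For $k\ge i$, Potter's bound gives $a_k|u|\le C(k/i)^{2/\gamma}$, which proves (10). For $k<i$ the bound is trivial.

**Step 2: smoothing.** Fix a real even Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-u_0/2,u_0/2]$ and vanishes outside $[-u_0,u_0]$. We claim that
$$\|\chi'*\nu^{*k}\|_1\le C/a_k. \tag{11}$$

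We may assume that $k$ is large. Put $a=a_k$ and $r=\lceil k/2\rceil$. Let $\nu_a$ be $\nu$ conditioned on $[-a,a]$, with characteristic function $\psi_a$.

We have $\mathbb P(|\xi_1|>a)\le C/k$. So, outside an event of probability at most $e^{-ck}\le C/a$, at least $r$ of the $k$ steps lie in $[-a,a]$. Conditioning on which steps do, we see that it suffices to prove $\|v\|_1\le C/a$ for $v=\chi'*\nu_a^{*r}$.

On $[-u_0,u_0]$ we have $|\psi_a|\le(1+C/k)|\psi|$. Karamata's theorem gives
$$r|\psi_a'|\le Ck\,\mathbb E[|\xi_1|;|\xi_1|\le a]\le Ca.$$
Hence, by (10),
$$|\hat v(u)|\le C|u|e^{-c|au|^{\gamma/2}},\qquad |\hat v'(u)|\le C(1+a|u|)e^{-c|au|^{\gamma/2}}.$$
Cauchy–Schwarz and Plancherel now give
$$\|v\|_1^2\le Ca\int(1+y^2/a^2)\,v(y)^2\,dy\le Ca\big(\|\hat v\|_2^2+a^{-2}\|\hat v'\|_2^2\big)\le Ca^{-2}.$$
This proves (11).

**Step 3: comparison with the unperturbed walk.** Let $\varphi$ be real, continuous and integrable, with Fourier transform supported in $[-\Delta,\Delta]$. For $z\in\mathbb R$ and $L\ge\max(1,M,2\Delta/u_0)$, put
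$$\varphi_i(y)=\mathbb E\,\varphi\big((y+S_i-z)/L\big).$$
Let $\ell=u_0L/(2\Delta)$ and $\chi_\ell(y)=\chi(y/\ell)/\ell$. The Fourier transform of $\varphi_i$ is supported in $[-\Delta/L,\Delta/L]$, so $\varphi_i=\varphi_i*\chi_\ell=\varphi_i*\chi$.

The first identity gives $\|\varphi_i'\|_1\le C_\varphi$. The second, with (11), gives $\|\varphi_i'\|_1\le C_\varphi L/a_i$. Also $\varphi_i'=\varphi_i'*\chi_\ell$, and
$$\sum_{l\in\mathbb Z}\ \sup_{y\in[lL,(l+1)L]}|\chi_\ell(y-s)|\le C_\varphi/L$$
uniformly in $s$. Therefore
$$\sum_{l\in\mathbb Z}\ \sup_{[lL,(l+1)L]}|\varphi_i'|\le\frac{C_\varphi}{L\vee a_i}.$$

Since $\xi_j$ is independent of $\mathcal F_{j-1}$, telescoping gives
$$\mathbb E[\varphi_0(Y_k)-\varphi_k(Y_0);E]=\sum_{j=1}^k\mathbb E\big[\varphi_{k-j}(Y_j)-\varphi_{k-j}(Y_{j-1}+\xi_j);E\big].$$
The $j$-th integrand is at most $M\sup_{|y-Y_j|\le M}|\varphi_{k-j}'(y)|$ in absolute value. Put $D_j=\sup_y\mathbb P(E,\ Y_j\in[y,y+L])$. Splitting according to the interval $[lL,(l+1)L)$ that contains $Y_j$, we obtain
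$$\big|\mathbb E[\varphi_0(Y_k)-\varphi_k(Y_0);E]\big|\le C_\varphi\sum_{j=1}^k\frac{D_j}{L\vee a_{k-j}}, \tag{12}$$
where $C_\varphi$ does not depend on $L$, $z$ or $k$.

**Proof of (a).** Fix a Schwartz function $\varphi\ge\mathbf 1_{[0,1]}$ as in Step 3. Then $\mathbb E[\varphi_k(Y_0);E]\le CD_0$, and (12) gives
$$D_k\le CD_0+Ce(L)\max_{j\le k}D_j.$$
Fix $L$ with $Ce(L)\le1/2$. Then $\max_{j\le k}D_j\le CD_0$, and (a) follows.

**Proof of (b).** Keep this $\varphi$, and take $E$ to be the whole space. By Fourier inversion,
$$\varphi_k(0)=\frac L{2\pi a_k}\int\hat\varphi(Ls/a_k)\,e^{-isz/a_k}\,\psi(s/a_k)^k\,ds. \tag{13}$$
By (10), this is at most $CL/a_k$. We also have
$$\sum_{j=1}^k\frac1{(L\vee a_j)(L\vee a_{k-j})}\le\frac{2e(L)}{a_{\lceil k/2\rceil}}\le\frac{Ce(L)}{a_k}. \tag{14}$$
Let $A_n=1\vee\max_{1\le j\le n}a_jD_j/L$. Since $D_j\le1$, we have $D_j\le A_nL/(L\vee a_j)$ for $j\le n$. Then (12) and (14) give $A_n\le C+Ce(L)A_n$. For a large fixed $L$, the sequence $A_n$ is therefore bounded.

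**Proof of (c).** By (b), $D_j\le CL/(L\vee a_j)$ for every $L\ge1$. So for any $\varphi$ as in Step 3, the right side of (12) is at most $C_\varphi e(L)L/a_k=o(L/a_k)$. By (10) and dominated convergence in (13),
$$\varphi_k(0)=\frac L{a_k}\Big(\sigma(z/a_k)\int\varphi+o(1)\Big)$$
uniformly in $z$. Finally, there are functions $\varphi_-\le\mathbf 1_{[0,1)}\le\varphi_+$ as in Step 3 with $\int(\varphi_+-\varphi_-)$ arbitrarily small, namely the Beurling–Selberg functions [Va]. This proves (c).

**Proof of (d).** If $y\le a_k$, then $k\bar\nu(y)\ge c$ and (b) suffices. The case $a_k<y<2Mk$ involves only bounded $k$ and $y$, and is trivial. So assume $y\ge a_k\vee2Mk$. Potter's bound gives
$$k\bar\nu(y)\le C(a_k/y)^{\gamma/2}\le C.$$
Fix an integer $q\ge1+2/\gamma$, and put $\delta=1/(4q)$.

First suppose that some step exceeds $\delta y$. Conditioning on $\mathcal F_{i-1}$ shows that
$$\sup_s\mathbb P(\xi_i>\delta y,\ Y_i\in[s,s+1])\le C\nu^*(\delta y).$$
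Apply (a) from time $i$, and sum over $i\le k$. This case contributes at most
$$Ck\nu^*(\delta y)\le Ck\bar\nu(y)R_\nu(\delta y)/y.$$

Now suppose that no step exceeds $\delta y$ and that $Y_k\ge y$. Put $Z_i=1\wedge(\xi_i^+/y)$. Then $\sum_iZ_i\ge1/2$ and $Z_i\le1/(4q)$. Hence $k\ge2q$, and
$$\sum_{i_1,\dots,i_q\ \rm distinct}Z_{i_1}\cdots Z_{i_q}\ge4^{-q}.$$
By Karamata's theorem, $\mathbb EZ_i\le C\bar\nu(y)$. Freezing the $q$ chosen steps and using (b), we see that this case contributes at most
$$4^q\sum_{i_1,\dots,i_q\ \rm distinct}\mathbb E\big[Z_{i_1}\cdots Z_{i_q};\ Y_k\in[z,z+1]\big]\le\frac{C(k\bar\nu(y))^q}{a_k}\le\frac{Ck\bar\nu(y)}y.$$
This proves (d). ∎

## 4. Proof of Theorem 1

From now on $\nu$ is the law in (9), $\gamma=\beta$, and $a_k,\sigma$ are as in Section 3. By (9), locally uniformly in $s>0$,
$$a_{\lfloor sh_N\rfloor}\sim(\theta s)^{1/\beta}x. \tag{15}$$

By (8), $Y_k=F(\mathbf c_k[\bullet])$ is an $M$-perturbed walk with a constant starting point. Apply (6) to the leaves of $T$, sum over $k$, and use (4) with $\tau=\bullet$. For $I=[x,x+L)$ with $1\le L=o(x)$, we get
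$$\sum_{k\ge0}\mathbb P(Y_k\in I)=\frac{\mathbb E[n_\bullet(T);F(T)\in I]}{\mu(0)}=(1+o(1))N\rho(I)+O(e^{-cx}). \tag{16}$$

### Part 1: the local upper bound

By (5), Proposition 6(d) applies to the unperturbed walk with step law $\rho$. Apply it with $K$ steps and average over $K$. For some $\delta_1\in(0,1)$ and all $y\ge1$,
$$\nu^*(y)\le\frac Cy\,\mathbb E[1\wedge K\bar\rho(y)]\,\big(1+R_\rho(\delta_1y)\big).$$
By (7), (5), (2) and (9), the expectation is at most $C\bar\nu(y)$. Hence
$$R_\nu(y)\le C(1+R_\rho(\delta_1y)).$$

Next apply Proposition 6(d) to $Y_k-Y_0$, with $y=x/2$. There are $\delta\in(0,1)$ and $C$ such that, for every $\varepsilon>0$ and all large $x$,
$$\sum_{k\le\varepsilon h_N}\mathbb P(Y_k\in I)\le C\varepsilon^2\,\frac{Lh_N}x\,\big(1+R_\rho(\delta x)\big). \tag{17}$$
By Proposition 6(b), Karamata's theorem and (15), for every fixed $s>0$ and all large $x$,
$$\sum_{k>sh_N}\mathbb P(Y_k\in I)\le Cs^{1-1/\beta}\,\frac{Lh_N}x. \tag{18}$$

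Take $L=2$ and $s=\varepsilon$, and note that $R_\rho(\delta x)p(x)\le C\rho^*(\delta x)$. Then (16)–(18) give, for $x\ge x_0(\varepsilon)$,
$$\rho[x,x+1]\le C_\varepsilon p(x)+C\varepsilon^2\rho^*(\delta x).$$
The right side is nonincreasing in $x$, so it also bounds $\rho^*(x)$.

Put $Q=\rho^*/p$. Since $p(\delta x)\le Cp(x)$, a small fixed $\varepsilon$ gives
$$Q(x)\le C_\varepsilon+\tfrac12Q(\delta x)\qquad(x\ge x_0).$$
The function $Q$ is bounded on bounded intervals, so iterating shows that it is bounded. This proves part 1, and shows that $R_\rho$ is bounded.

### Part 2: asymptotics

Now let $L\to\infty$. By Proposition 6(c) and (15),
$$\frac x{Lh_N}\sum_{\varepsilon h_N<k\le h_N/\varepsilon}\mathbb P(Y_k\in I)\longrightarrow\int_\varepsilon^{1/\varepsilon}(\theta s)^{-1/\beta}\sigma\big((\theta s)^{-1/\beta}\big)\,ds.$$
By (17) and (18), the remaining terms are negligible as $\varepsilon\to0$.

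The function $y\mapsto\int_0^\infty s^{-1/\beta}\sigma(ys^{-1/\beta})\,ds$ is homogeneous of degree $\beta-1$. Its Laplace transform is $\int_0^\infty e^{-s\lambda^\beta}ds=\lambda^{-\beta}$. So it equals $y^{\beta-1}/\Gamma(\beta)$, and the integral in the display tends to $1/(\theta\Gamma(\beta))=\kappa$.

By (16), $N\rho(I)\sim\kappa Lh_N/x=NLp(x)$, as required.

### Part 3: the invariance principle

The statement about $|T|$ follows from (4) and part 2.

Let $G$ be a $[0,1]$-valued function that is $1$-Lipschitz for $\operatorname{dist}$. Write $G_N(t)=G(\Phi_N(t))$ and $\bar G=\mathbb EG(\Phi)$. It suffices to prove
$$\liminf\frac{\mathbb E[G_N(T);F(T)\in I]}{Lp(x)}\ge\bar G,$$
because the same bound for $1-G$, together with part 2, gives the matching upper bound.

Fix $0<\varepsilon<\eta<1/4$, and put
$$k=\lfloor\varepsilon h_N\rfloor,\qquad T'=\mathbf c_k[T],\qquad E=\{(1-\eta)N\le|T|\le N\}.$$

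*Cutting at height $k$.* By (4) and (6), the event $\{F(T')\in I,\ |T'|>(1+\eta)N\}$ has probability $O(e^{-cx})$. A tree of size at most $(1+\eta)N$ has at most one vertex at height $k$ whose subtree has size at least $(1-\eta)N$. So (6) gives
$$\mathbb E[G_N(T);F(T)\in I]\ge\mathbb E[G_N(T');E,\ F(T')\in I]-O(e^{-cx}).$$
Taking $G=1$ shows that $\mathbb P(E,\ F(T')\in I)\le(1+o(1))Lp(x)$.

*The context is negligible.* For a block $\mathbf b$ with $K$ side subtrees, put
$$V(\mathbf b)=\Big(1\wedge\frac K{\eta B_N}\Big)+\mathbf 1\{\text{some side subtree has }\mathrm{ht}>\eta h_N\text{ or }\max W>\eta B_N\}.$$
By (3), (7) and (2), $\mathbb EV(\mathbf b_1)\le C_\eta/h_N$.

We have $\sup_z\mathbb P(E,\ F(T)\in[z,z+1])\le Cp(x)$, by part 1 for $z\ge x/2$ and by Lemma 4 for $z<x/2$. Freeze $\mathbf b_i$ and apply Proposition 6(a) to the walk $F(\mathbf c_j[T])$. This gives
$$\mathbb P(E,\ F(T')\in I\mid\mathbf b_i)\le CLp(x).$$
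By Markov's inequality,
$$\mathbb P\Big(E,\ F(T')\in I,\ \sum_{i\le k}V(\mathbf b_i)\ge1\Big)\le C_\eta\,\varepsilon\,Lp(x).$$

Suppose instead that $\sum_{i\le k}V(\mathbf b_i)<1$. The value of $W$ at a vertex counts the later siblings of that vertex and of its ancestors. Hence $\max W(\mathbf c_k[\bullet])\le2\eta B_N$. Also $\mathrm{ht}(\mathbf c_k[\bullet])\le k+\eta h_N\le2\eta h_N$. If in addition $E$ holds and $|T'|\le(1+\eta)N$, then Lemma 5 gives $|G_N(T')-G_N(T)|\le6\eta$. Therefore
$$\mathbb E[G_N(T);F(T)\in I]\ge J-(6\eta+C_\eta\varepsilon+o(1))Lp(x),$$
where $J=\mathbb E[G_N(T);E,\ F(T')\in I]$.

*The main term.* Apply Proposition 6(c) conditionally on $T$. By Lemma 4 and the uniform continuity of $\sigma$, we may then replace $F(T)$ by $m|T|$. Since $L\,\mathbb P(E)/a_k=O(Lp(x))$ for fixed $\varepsilon$, we obtain
$$J=\frac L{a_k}\sum_{(1-\eta)N\le j\le N}\mathbb P(|T|=j)\ \mathbb E\big[G_N(T)\,\big|\,|T|=j\big]\ \sigma\Big(\frac{m(N-j)}{a_k}\Big)+o(Lp(x)).$$

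For these $j$, (1) gives $\mathbb P(|T|=j)\ge(1-o(1))\,m\,p(x)$. The triple $\Phi_N$ is obtained from $\Phi_j$ by multiplying the coordinates by factors in $[1-\eta-o(1),1+o(1)]$. So, again by (1), the conditional expectation is at least $\bar G-\omega(\eta)-o(1)$, uniformly in $j$, where $\omega(\eta)\to0$ as $\eta\to0$.

By (15) and convergence of Riemann sums,
$$\liminf\frac J{Lp(x)}\ge(\bar G-\omega(\eta))\int_0^{\eta(\theta\varepsilon)^{-1/\beta}}\sigma(y)\,dy.$$
Let $\varepsilon\to0$, and then $\eta\to0$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

If $t\approx t'$, then for every context $\mathbf c$,
$$\mathbf c[t]\approx\mathbf c[t'],\qquad F(\mathbf c[t])-F(\mathbf c[t'])=F(t)-F(t').$$
In particular, the class of $\mathbf c_k[t]$ is a Markov chain in $k$, on a countable state space. By the definition of $d$, the residue $F\bmod d$ is a function of the class.

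### Step 1: the limiting residue

We show that $d\ge1$ and that the limit
$$w(j)=\lim_{k\to\infty}\mathbb P\big(F(\mathbf c_k[t])\equiv j\bmod d\big) \tag{19}$$
exists, uniformly in $t$, and does not depend on $t$. This is trivial if $d=1$.

So assume finite memory, witnessed by a context $\mathbf c$ of depth $r$. Let $\tau_1,\dots,\tau_s$ represent the classes of the trees $\mathbf c[t]$. By (5), $F(\mathbf c[t])$ is unbounded in $t$. Hence $F$ is not constant on one of these classes, and $d\ge1$.

Choose $l\ge2$ with $\mu(l)>0$. Consider the tree whose root has the $l$ subtrees $\tau_i,\tau_j,\bullet,\dots,\bullet$. It can be written both as $\mathbf b[\tau_i]$ and as $\mathbf b'[\tau_j]$, with blocks $\mathbf b,\mathbf b'$ taken from a fixed finite set.

Consequently, from any two initial states, the laws of the chain after $r+1$ steps share an atom whose mass is bounded below by a positive constant. The $(r+1)$-step kernel is thus a strict contraction in total variation. The chain therefore converges, uniformly in its initial state, to a unique invariant law $\varpi$. This proves (19).

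We can now prove part 2. Choose a tree $\tau$ whose class has positive $\varpi$-mass. By invariance, so does the class of every tree with a fringe copy of $\tau$. If $w(n)=0$, a tree with $F=n$ therefore has $n_\tau=0$. By (4), this has probability $O(e^{-cn})$.

### Step 2: residues inside a window

Let $I$ and $G$ be as in the proof of Theorem 1(3). We claim that, for each residue $j$,
$$\mathbb E[G_N(T);\ F(T)\in I,\ F(T)\equiv j]=\big(w(j)\bar G+o(1)\big)Lp(x). \tag{20}$$

Fix a finite set $\mathcal C$ of contexts of a common depth $r$. A sufficiently large tree has at most one representation $\mathbf c[t]$ with $\mathbf c\in\mathcal C$. Indeed, if $\mathbf c[t]=\mathbf c'[t']$ with $\mathbf c\ne\mathbf c'$, the holes are distinct vertices of the same height, so $|t|\le|\mathbf c'|$. For large $x$, the left side of (20) is therefore at least
$$\sum_{\mathbf c\in\mathcal C}\pi(\mathbf c)\,\mathbb E\big[G_N(\mathbf c[T]);\ F(\mathbf c[T])\in I,\ F(\mathbf c[T])\equiv j\big].$$

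We have $|F(\mathbf c[T])-F(T)|\le M|\mathbf c|$. By Theorem 1(1), replacing the condition $F(\mathbf c[T])\in I$ by $F(T)\in I$ costs $O(p(x))=o(Lp(x))$. By Lemma 5, replacing $G_N(\mathbf c[T])$ by $G_N(T)$ also costs $o(Lp(x))$.

By Theorem 1, the left side of (20), divided by $Lp(x)$, thus has lower limit at least
$$\bar G\ \inf_t\sum_{\mathbf c\in\mathcal C}\pi(\mathbf c)\,\mathbf 1\{F(\mathbf c[t])\equiv j\}.$$
By (19), the infimum is arbitrarily close to $w(j)$ when $r$ is large and $\pi(\mathcal C)$ is close to $1$. This gives the lower bound in (20).

The lower bounds for $G$ and $1-G$, summed over all residues, add up to $(1+o(1))Lp(x)$. By Theorem 1(2) this is the total mass, so each bound is sharp. This proves (20).

### Step 3: switching

Put $N=n/m$, and for $i\in\mathbb Z$ define
$$u_n(i)=\mathbb E[G_N(T);F(T)=n+i]\,/\,p(n).$$
For fixed $i$, this is bounded as $n\to\infty$, by Theorem 1(1).

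Let $\tau\approx\tau'$ and $\Delta=F(\tau')-F(\tau)$. Marking a fringe copy of $\tau$ gives
$$\frac{\mathbb E[n_\tau(T)G_N(T);F(T)=n+i]}{\pi(\tau)}=\sum_{\mathbf c}\pi(\mathbf c)\,G_N(\mathbf c[\tau])\,\mathbf 1\{F(\mathbf c[\tau])=n+i\},$$
where the sum is over all contexts. By (4), the left side equals $Np(n)(u_n(i)+o(1))$.

Write the same identity for $\tau'$ and $i+\Delta$. The indicators in the two sums coincide, and the contexts they select have total weight $O(Np(n))$. For these contexts $|\mathbf c[\tau]|\ge(n+i)/M$. So the second bound of Lemma 5 gives $G_N(\mathbf c[\tau])-G_N(\mathbf c[\tau'])\to0$ uniformly. Hence
$$u_n(i+\Delta)-u_n(i)\to0\qquad\text{for every fixed }i.$$

The integer $d$ is a finite integer combination of such differences $\Delta$. So $u_n(ld)-u_n(0)\to0$ for each fixed $l$. Choose integers $l_n\to\infty$, with $l_n=o(n)$, so slowly that this holds uniformly for $0\le l<l_n$. Apply (20) with $I=[n,n+dl_n)$ and $j\equiv n$. We obtain
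$$u_n(0)=d\,w(n)\,\bar G+o(1).$$

Taking $G=1$ gives the asymptotic formula in part 1. Dividing by it gives the invariance principle when $w(n)>0$. The statement about $|T|$ follows from (4). ∎

## 6. Proof of Proposition 3

The height $\max H^{\rm exc}$ is not almost surely constant; see for example [DW]. Choose a continuity point $u>0$ of its law such that
$$q=\mathbb P(\max H^{\rm exc}\le u)\in(0,1).$$
By induction on $|t|$, choose $f(t)\in\{0,1\}$ so that $F(t)$ is odd exactly when $\mathrm{ht}(t)\le uh_{|t|}$. Then $f(\bullet)=1$, so $m>0$.

Put $r_n=\mathbb P(F(T)=n)/p(n)$. This sequence is bounded, by Theorem 1(1). Put $s_n=1-q$ for odd $n$, and $s_n=-q$ for even $n$.

Suppose the invariance principle held for the windows $[n,n+L)$ of positive probability, with $L$ a fixed odd integer. The conditional probability that $F(T)$ is odd would then tend to $q$. Hence
$$\sum_{i=n}^{n+L-1}r_is_i\to0.$$
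Subtracting consecutive sums gives $r_ns_n-r_{n+L}s_{n+L}\to0$. Since $s_n$ and $s_{n+L}$ have opposite signs, this forces $r_n\to0$. That contradicts Theorem 1(2). ∎

## References

- **[ABD]** R. Abraham, A. Bouaziz, J.-F. Delmas, Local limits of Galton–Watson trees conditioned on the number of protected nodes, *J. Appl. Probab.* 54 (2017).
- **[ABST]** L. Addario-Berry, P. Beltran, B. Stufler, P. Thévenin, Scaling limits of multitype Bienaymé trees, arXiv:2507.23241.
- **[Al]** D. Aldous, Asymptotic fringe distributions for general families of random trees, *Ann. Appl. Probab.* 1 (1991).
- **[BGT]** N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
- **[CD]** F. Caravenna, R. Doney, Local large deviations and the strong renewal theorem, arXiv:1612.07635.
- **[Du]** T. Duquesne, A limit theorem for the contour process of conditioned Galton–Watson trees, *Ann. Probab.* 31 (2003).
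- **[DW]** T. Duquesne, M. Wang, Decomposition of Lévy trees along their diameter, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).
- **[Ja]** S. Janson, Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton–Watson trees, arXiv:1312.1211.
- **[Ke]** H. Kesten, On the number of self-avoiding walks, *J. Math. Phys.* 4 (1963).
- **[Ko]** I. Kortchemski, Invariance principles for Galton–Watson trees conditioned on the number of leaves, arXiv:1110.2163.
- **[Ri]** D. Rizzolo, Scaling limits of Markov branching trees and Galton–Watson trees conditioned on the number of vertices with out-degree in a given set, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).
- **[Sl]** R. Slack, A branching process with mean one and possibly infinite variance, *Z. Wahrsch. Verw. Gebiete* 9 (1968).
- **[St]** C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, *Ann. Math. Statist.* 36 (1965).
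- **[Th]** P. Thévenin, Vertices with fixed outdegrees in large Galton–Watson trees, arXiv:1812.07365.
- **[Va]** J. Vaaler, Some extremal functions in Fourier analysis, *Bull. Amer. Math. Soc.* 12 (1985).
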